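\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage{a4wide}

\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Mp}{Mp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Borcherds lifts in arbitrary signature]{Borcherds lifts of harmonic Maass forms in arbitrary signature and a converse theorem}
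\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct the Borcherds lift of an arbitrary harmonic Maass form for an even lattice of any indefinite signature $(p,q)$. Both the holomorphic and the non-holomorphic part of the input may grow exponentially. The lift is a Green function for a combination of special cycles of codimensions $p$ and $q$, and we compute its singularities and its Fourier expansion. Conversely, we show that every Green function of this kind is a lift, for all lattices with $p<q$ and $q\geq 3$, and for all lattices of rank at least $7$ with $p-q\neq 2$ which split three hyperbolic planes. As applications we obtain modular integrals on hyperbolic spaces of every dimension, and Borcherds products with Gamma factors.
\end{abstract}

\maketitle

\section{Introduction}

The regularized theta lift of Borcherds \cite{Bo} attaches to a weakly holomorphic modular form an automorphic function with singularities on the Grassmannian of an even lattice. Bruinier \cite{Br1} and Bruinier and Funke \cite{BF} allowed harmonic Maass forms as inputs, provided that their non-holomorphic part decays at $i\infty$. Schwagenscheidt \cite{Sch} removed this condition for a family of ternary lattices. He found a second kind of singularity, along geodesics in the upper half-plane, and used it to generalize the modular integrals of Duke, Imamo\=glu and T\'oth \cite{DIT}. Here we remove the condition for every indefinite even lattice, and for large classes of lattices we determine the image of the resulting lift. We now state the results.

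\subsection{The lift in arbitrary signature}
Let $(L,Q)$ be an even lattice of signature $(p,q)$ with $p,q\geq 1$, let $L'$ be its dual, and put
\[
m=p+q,\qquad k=\frac{p-q}{2},\qquad \lambda=q(p-2).
\]
Let $D$ be the Grassmannian of positive definite $p$-planes in $V=L\otimes\R$, and let $\Delta=\operatorname{div}\operatorname{grad}$ be its Laplacian, normalized as in Section \ref{sec grass}. Let $G$ be the identity component of $\SO(V)$, and let $\Gamma_L\subset G$ be the group of elements which preserve $L$ and act trivially on $L'/L$. For $X\in V$ and $z\in D$ we write
\[
a_X(z)=Q(X_z),\qquad b_X(z)=-Q(X_{z^\perp}),\qquad \|X\|_z^2=a_X(z)+b_X(z).
\]
A vector with $Q(X)<0$ defines the cycle $D_X=\{z: z\perp X\}$ of codimension $p$. A vector with $Q(X)>0$ defines the cycle $D_X=\{z: X\in z\}$ of codimension $q$. We let $\delta_X$ be the Riemannian measure of $D_X$, viewed as a distribution on $D$.

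Let $H_{k,L}$ be the space of all harmonic Maass forms of weight $k$ for the Weil representation $\rho_L$, with at most linear exponential growth at $i\infty$. With $\tau=u+iv$ and $e(x)=e^{2\pi ix}$, every $f\in H_{k,L}$ has an expansion
\[
f(\tau)=\sum_{h\in L'/L}\ \sum_{n\in\Z+Q(h)}\big(c^+(n,h)+c^-(n,h)W_n(v)\big)e(n\tau)\e_h,\qquad W_n'(v)=v^{-k}e^{4\pi nv}.
\]
For $n<0$ we take the primitive $W_n$ which vanishes at $\infty$. For $n\geq0$ we integrate the exponential series term by term, with $\log v$ as the primitive of $1/v$. The exponentially growing terms form a finite sum
\begin{equation}\label{eq P}
P=\sum_h\sum_{n<0}c^+(n,h)e(n\tau)\e_h+\sum_h\sum_{n>0}c^-(n,h)W_n(v)e(n\tau)\e_h
\end{equation}
whose coefficients are even in $h$. We call any such sum a \emph{principal part}. For $X\in L'$ we abbreviate $c^\pm(X)=c^\pm(Q(X),X+L)$, and we set
\[
\delta(P)=\sum_{\substack{X\in L'\\Q(X)<0}}4\pi\,|4Q(X)|^{1-p/2}c^+(X)\,\delta_X+\sum_{\substack{X\in L'\\Q(X)>0}}4\,(4Q(X))^{-q/2}c^-(X)\,\delta_X .
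\]
Let $H(f)$ be the union of the cycles $D_X$ belonging to the non-zero terms of these sums. The Borcherds lift of $f$ is
\begin{equation}\label{eq lift}
\Phi(f,z)=\CT_{s=0}\ \lim_{T\to\infty}\int_{\mathcal F_T}\langle f(\tau),\Theta_L(\tau,z)\rangle\,v^{k-s}\,\frac{du\,dv}{v^2}.
\end{equation}
Here $\Theta_L$ is the Siegel theta function, $\mathcal F_T=\{|\tau|\geq1,\ |u|\leq 1/2,\ v\leq T\}$, and $\CT_{s=0}$ is the constant term of the meromorphic continuation at $s=0$. To describe the singularities, we write $n=Q(X)$ and define
\begin{align*}
S_X^+&=\begin{cases}\Gamma(p/2-1)(4\pi a_X)^{1-p/2},&p\neq2,\\-\log a_X,&p=2,\end{cases}&&(n<0),\\
S_X^-&=\frac{\Gamma(q/2)}{(4\pi n)^{q/2}}\Big(\frac{n}{a_X}\Big)^{p/2-1}\int_{1/2}^{n/a_X}t^{-k}(1-t)^{-q/2}\,dt&&(n>0).
\end{align*}

\begin{theorem}\label{thm main}
Let $L$ be any even lattice of signature $(p,q)$ with $p,q\geq1$, and let $f\in H_{k,L}$ have principal part $P$. Then $\Phi(f,z)$ is a $\Gamma_L$-invariant real analytic function on $D\setminus H(f)$. For $z_0\in H(f)$ the function
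\[
\Phi(f,z)-\sum_{\substack{X\in L',\ Q(X)<0\\z_0\in D_X}}c^+(X)S_X^+(z)-\sum_{\substack{X\in L',\ Q(X)>0\\z_0\in D_X}}c^-(X)S_X^-(z)
\]
extends real analytically to a neighbourhood of $z_0$. The lift is locally integrable on $D$, and as a distribution it satisfies
\[
(\Delta+\lambda)\Phi(f)+\delta(P)=\begin{cases}2q\,c^+(0,0),&p=2,\\0,&p\neq2.\end{cases}
\]
\end{theorem}

\begin{remark}
\begin{enumerate}
\item For $(p,q)=(2,1)$ we have $S_X^-=n^{-1/2}\arcsin\sqrt{n/a_X}$ up to an additive constant. This is the singularity of \cite[Theorems 1.1 and 3.1]{Sch}, where $Q$ and $\Delta$ have the opposite sign. The twisted lifts considered there are untwisted lifts for a rescaled lattice, see \cite{AE}.
\item The function $S_X^-$ is continuous for $q=1$ and has a logarithmic singularity for $q=2$. For $q\geq 3$ it grows like $\dist(z,D_X)^{2-q}$. If $p=2$, then $D$ is hermitian and the new singularities lie on totally real cycles of middle dimension.
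\item Green functions for special cycles can also be built as Poincar\'e series with a spectral parameter, as in \cite{Br1,OT} and, for signature $(1,q)$, in the recent paper \cite{AFHI}. At the eigenvalue $\lambda$ such series do not in general converge once $p\geq2$. In signature $(2,q)$, Kiefer \cite{Ki} constructed differential forms of large weight with singularities along the totally real cycles.
\end{enumerate}
\end{remark}

The Fourier expansion of the lift is given in Proposition \ref{prop Fourier}.

\subsection{A converse theorem}
Since $\Phi(f)$ need not be locally square integrable, we measure growth after averaging over the unit ball $B(z)$ around $z$. Let $\mathcal L$ be the space of $\Gamma_L$-invariant locally integrable functions $\varphi$ for which $z\mapsto\int_{B(z)}|\varphi|$ lies in $L^1(\Gamma_L\backslash D)$ if $p\leq2$, and in $L^2(\Gamma_L\backslash D)$ if $p\geq3$. Put $\kappa=\max(p-2,q)$. We call a $\Gamma_L$-invariant locally integrable function $F$ a \emph{special Green function} if it has the following two properties.
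\begin{enumerate}
\item[(G1)] For some principal part $P$ the distribution $(\Delta+\lambda)F+\delta(P)$ is constant, and it is zero if $p\neq2$.
\item[(G2)] For some even function $\omega$ on $L'/L$ we have
\[
F(z)-\sum_{\substack{X\in L',\ Q(X)=0\\0<\|X\|_z\leq1}}\omega(X)\|X\|_z^{-\kappa}\ \in\ \mathcal L .
\]
\end{enumerate}
In (G1) we do not assume that $P$ belongs to a harmonic Maass form. Let $\mathcal G_L$ be the space of special Green functions, taken up to equality almost everywhere.

\begin{theorem}\label{thm converse}
\begin{enumerate}
\item Let $L$ be any even lattice with $p<q$ and $q\geq3$. Then $\mathcal G_L=\Phi(H_{k,L})$ if $p\neq2$, and $\mathcal G_L=\Phi(H_{k,L})+\C$ if $p=2$.
\item Suppose that $L$ splits three hyperbolic planes over $\Z$, that $m\geq7$, and that $k\neq1$. Then $\Phi:H_{k,L}\to\mathcal G_L$ is an isomorphism.
\end{enumerate}
\end{theorem}

We follow the strategy of Bruinier's weak converse theorem \cite[Theorem 4.23]{Br1} in signature $(2,q)$: subtract a lift with the same singularities, and study the smooth remainder. The stronger results in \cite{Br2,Me} concern the different question of when a meromorphic modular form is a Borcherds product. For $p\geq3$ two new difficulties appear. The number $\lambda$ is positive, so it may be an eigenvalue of $-\Delta$, and in positive weight not every principal part comes from a harmonic Maass form. A Bochner formula shows that $\lambda$ is not an eigenvalue if $p<q$. For $p\geq q$ it forces the eigenfunctions to satisfy an overdetermined system of differential equations, which we solve.

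\begin{remark}
Unlike Theorem \ref{thm main}, the converse theorem does not cover all lattices. We do not treat the signatures $(1,2)$ and $(3,3)$, weight $1$, or lattices with $p\geq q$ which do not split three hyperbolic planes. In weight $1$ the continuous spectrum of the weight $k$ Laplacian starts at $0$, so the proof of Lemma \ref{lem existence} does not apply.
\end{remark}

\subsection{Modular integrals on hyperbolic space}
Let $q=1$ and $p\geq2$, so that $D$ is hyperbolic $p$-space. Choose a generator $\eps(z)$ of $z^\perp$ with $(\eps(z),\eps(z))=-1$, depending continuously on $z$. For $Q(X)>0$ put $t_X(z)=(X,\eps(z))/\sqrt{2Q(X)}$, and let
\[
\varpi(t)=(1+t^2)^{1-p/2}\int_0^t(1+x^2)^{p/2-2}\,dx .
\]
This is $\arctan t$ for $p=2$, and a rational function for every even $p\geq4$.

\begin{theorem}\label{thm integral}
Let $q=1$, $p\geq 2$, $f\in H_{k,L}$ and $z_0\notin H(f)$. The germ of $\Phi(f)$ at $z_0$ extends to a function $F$ on $D$ which is real analytic except at the points $D_X$ with $Q(X)<0$ and $c^+(X)\neq0$. For $\gamma\in\Gamma_L$ we have
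\[
F(\gamma z)-F(z)=4\sum_{X\in\Sigma_\gamma}\frac{c^-(X)}{\sqrt{Q(X)}}\,\varpi(t_X(z)),
\]
where $\Sigma_\gamma$ is the finite set of $X\in L'$ with $Q(X)>0$, $c^-(X)\neq0$ and $t_X(\gamma^{-1}z_0)<0<t_X(z_0)$.
\end{theorem}

\subsection{Borcherds products}
Let $(p,q)=(2,1)$ and identify $D$ with $\H$, with coordinate $Z$. If $D_X$ is the geodesic with endpoints $w>w'$, then $\arctan t_X$ is the real part of
\[
\Lambda_X(Z)=\pm\Big(\frac\pi2+i\log\frac{Z-w}{Z-w'}\Big),
\]
where the denominator is omitted for a vertical geodesic. The products in \cite[Section 6.2]{Sch} are constructed for square-free level, a non-trivial twist, and inputs which produce neither CM points nor vertical geodesics. The next result needs none of these assumptions. Vertical geodesics turn out to contribute Gamma factors.

\begin{theorem}\label{thm product}
Let $L$ have signature $(2,1)$. Let $f\in H_{1/2,L}$ have real coefficients, with $c^+(n,h)\in\Z$ for $n<0$, and let $F$ be as in Theorem \ref{thm integral}. Then $F=-4\log|\Psi|-2c^+(0,0)\log\Im Z$ for a meromorphic function $\Psi$ on $\H$. If $\gamma\in\Gamma_L$ acts by $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\mathrm{SL}_2(\R)$, then
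\[
\Psi(\gamma Z)=\chi_\gamma\,(cZ+d)^{c^+(0,0)}\exp\Big(-\sum_{X\in\Sigma_\gamma}\frac{c^-(X)}{\sqrt{Q(X)}}\Lambda_X(Z)\Big)\Psi(Z)
\]
with a constant $\chi_\gamma$ of modulus $1$. Suppose further that $L$ is the sum of a hyperbolic plane and $(\Z,Nx^2)$, and that $z_0$ has small positive real part and large imaginary part. Then there are $C\in\C^\times$ and $\varrho\in\R$ such that, for $\Im Z\gg0$,
\[
\Psi(Z)=C\,e(\varrho Z)\prod_{r=1}^\infty\big(1-e(rZ)\big)^{c^+(r^2/4N,r)}\left(\frac{\Gamma(1-rZ)}{\Gamma(rZ)}\right)^{i\sqrt N\,c^-(r^2/4N,r)/r}.
\]
\end{theorem}

Only finitely many Gamma factors occur. The theorem applies in particular to the untwisted lifts of the harmonic Maass forms of \cite{DIT}.

The paper has the following structure. Section \ref{sec prelim} collects facts about the Grassmannian and the theta function. Theorem \ref{thm main} is proved in Section \ref{sec analytic}, and the Fourier expansion is derived in Section \ref{sec Fourier}. Section \ref{sec converse} contains the proof of the converse theorem, and Section \ref{sec applications} the two applications.

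\section{Preliminaries}\label{sec prelim}

\subsection{The Grassmannian}\label{sec grass}
For $x,y\in V$ let $x\wedge y\in\mathfrak{so}(V)$ be the map $t\mapsto(y,t)x-(x,t)y$. Fix a base point of $D$. Choose orthogonal bases $\eps_\alpha$ $(0\leq\alpha<p)$ of it and $\eps'_\mu$ $(0\leq\mu<q)$ of its complement, with $(\eps_\alpha,\eps_\alpha)=1$ and $(\eps'_\mu,\eps'_\mu)=-1$. The element $Y_{\alpha\mu}=\eps'_\mu\wedge\eps_\alpha$ interchanges $\eps_\alpha$ and $\eps'_\mu$ and kills the other basis vectors. We use the invariant metric for which the $Y_{\alpha\mu}$ are orthonormal. We view functions on $D$ as functions on $G$, and elements of $\mathfrak{so}(V)$ as left invariant vector fields. Then $\Delta=\sum Y_{\alpha\mu}^2$.

For $X\in V$ and $g\in G$ put $x_\alpha=(X,g\eps_\alpha)$ and $x'_\mu=(X,g\eps'_\mu)$. Then $2a_X=\sum x_\alpha^2$, $2b_X=\sum x_\mu'^2$, $a_X-b_X=Q(X)$, and
\begin{equation}\label{eq coordinates}
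Y_{\alpha\mu}x_\beta=\delta_{\alpha\beta}x'_\mu,\qquad Y_{\alpha\mu}x'_\nu=\delta_{\mu\nu}x_\alpha,\qquad Y_{\alpha\mu}a_X=x_\alpha x'_\mu .
\end{equation}
Consequently
\begin{equation}\label{eq gradient}
|\nabla a_X|^2=4a_Xb_X,\qquad\Delta a_X=2qa_X+2pb_X .
\end{equation}
The first formula shows that $\|X\|_z$ varies by a bounded factor on any unit ball.

\begin{lemma}\label{lem tube}
Fix $n\neq0$ and $c>0$. Let $Q(X)=n$, and let $d$ be the codimension of $D_X$. There is a $c'>0$ such that
\[
\int_{B(z)}e^{-cv\min(a_X,b_X)}\ll v^{-d/2}e^{-c'\|X\|_z^2}
\]
uniformly in $X$, $z$ and $v\geq1$. Moreover, $v^{d/2}e^{-4\pi v\min(a_X,b_X)}\to|4n|^{-d/2}\delta_X$ as $v\to\infty$.
\end{lemma}

\begin{proof}
In a suitable basis $X$ is a multiple of a basis vector, and a given geodesic normal to $D_X$ is generated by one of the $Y_{\alpha\mu}$. This shows that $\min(a_X,b_X)=|n|\sinh^2\dist(z,D_X)$, and the limit follows by Gaussian integration in the normal directions. For the estimate we use
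\[
v\min(a_X,b_X)\geq\tfrac12v|n|\dist(\cdot,D_X)^2+\tfrac14(\|X\|^2-|n|).
\]
The points of a unit ball within distance $\rho$ of $D_X$ have volume $O(\rho^d)$. This bound is uniform, because the stabilizer of $X$ is transitive on $D_X$ and the cycles with $Q(X)=n$ are congruent.
\end{proof}

\subsection{The Siegel theta function}
The Weil representation of $\Mp_2(\Z)$ on $\C[L'/L]$ is given by
\[
\rho_L(T)\e_h=e(Q(h))\e_h,\qquad\rho_L(S)\e_h=\frac{e(-k/4)}{\sqrt{|L'/L|}}\sum_{h'}e(-(h,h'))\e_{h'} .
\]
The standard inner product $\langle\cdot,\cdot\rangle$ is antilinear in the second variable. By \cite[Theorem 4.1]{Bo} the function
\[
\Theta_L(\tau,z)=v^{q/2}\sum_{X\in L'}e^{-4\pi b_X(z)v}e(Q(X)\tau)\e_{X+L}
\]
has weight $k$ for $\rho_L$, and it is $\Gamma_L$-invariant in $z$. For $v\geq\sqrt3/2$ it is bounded by $v^{q/2}\vartheta(z)$, where $\vartheta(z)=\sum_{X\in L'}e^{-\|X\|_z^2}$.

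The Laplacian $\Delta_k=-v^2(\partial_u^2+\partial_v^2)+ikv(\partial_u+i\partial_v)$ sends $c(v)e(n\tau)$ to $(-v^2c''+(4\pi nv^2-kv)c')e(n\tau)$. By \eqref{eq gradient}, both $\Delta+\lambda$ and $-4\Delta_k$ multiply the $X$-th term of $\Theta_L$ by $64\pi^2a_Xb_Xv^2-8\pi(qa_X+pb_X)v+\lambda$. Hence
\begin{equation}\label{eq theta equation}
(\Delta+\lambda)\Theta_L=-4\Delta_k\Theta_L .
\end{equation}

\subsection{Admissible functions}
For the converse theorem we have to lift some functions which are not harmonic. We call a smooth function $f$ of weight $k$ for $\rho_L$ \emph{admissible} if $f=P+C+R$, where
\begin{itemize}
\item $P$ is a principal part as in \eqref{eq P},
\item $C$ is a linear combination of functions $v^{\alpha}(\log v)^j\e_h$ with $\alpha\in\{0,1-k\}$, $j\in\Z_{\geq0}$ and $Q(h)\in\Z$,
\item $R$ and all its partial derivatives decay faster than any power of $v$ as $v\to\infty$.
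\end{itemize}
Every $f\in H_{k,L}$ is admissible, see \cite[Section 3]{BF}. If $f$ is admissible, then $\Delta_kf$ is admissible with principal part $0$.

\section{Analytic properties of the lift}\label{sec analytic}

We obtain the differential equation from Green's formula on $\mathcal F_T$, in which the boundary term concentrates on the cycles as $T\to\infty$. For truncated theta integrals and current equations in the case of decaying non-holomorphic part, compare \cite{BF,ES}.

\begin{proposition}\label{prop admissible}
Let $f=P+C+R$ be admissible. Then \eqref{eq lift} defines a continuous function on $D\setminus H(f)$ which is locally integrable on $D$, and
\[
(\Delta+\lambda)\Phi(f)=\gamma(f)-\delta(P)-4\Phi(\Delta_kf).
\]
The constant $\gamma(f)$ vanishes if $p\neq2$. It equals $2q\,c^+(0,0)$ if $p=2$ and $f$ is harmonic.
\end{proposition}

\begin{proof}
Let $\Phi_T(f)$ be the integral over $\mathcal F_T$ at $s=0$. For $X\in L'$ let $c_X(v)$ be the coefficient of $e(Q(X)\tau)\e_{X+L}$ in $P+C$. It vanishes unless $Q(X)$ lies in a fixed finite set. Integration over $u$ in the region $v\geq1$ gives
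\[
\Phi_T(f)=A_T+\sum_{X\in L'}I_X(T),\qquad I_X(T)=\int_1^Tc_X(v)e^{-4\pi a_Xv}v^{p/2-2}\,dv,
\]
where $A_T$ collects the integral over $\mathcal F_1$ and the contribution of $R$. As $T\to\infty$, the function $A_T$ converges locally uniformly to a limit which is $O(\vartheta(z))$ on $D$.

For $n>0$ we have $W_n(v)\ll v^{-k}e^{4\pi nv}$ on $v\geq1$. According as $Q(X)$ is negative, positive or zero, the integrand of $I_X$ is therefore bounded by a multiple of
\begin{equation}\label{eq integrands}
v^{p/2-2}e^{-4\pi a_Xv},\qquad v^{q/2-2}e^{-4\pi b_Xv},\qquad|C(v)|\,v^{p/2-2}e^{-2\pi\|X\|^2v}.
\end{equation}
On a compact subset of $D\setminus H(f)$, the coefficient of $-v$ in each exponent is $\gg\|X\|^2$ for all $X\neq0$ with $c_X\neq0$. Hence $\sum_{X\neq0}I_X(T)$ converges uniformly there, and this remains true with a factor $v^{-s}$. By Lemma \ref{lem tube}, the first two functions in \eqref{eq integrands} have integral $O(v^{-2}e^{-c'\|X\|_z^2})$ over $B(z)$. So the convergence also holds in $L^1_{\mathrm{loc}}(D)$.

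Let $E_f(T)$ be the primitive of $c_0(T)T^{p/2-2}$ which is a linear combination of non-constant functions $T^\alpha(\log T)^j$. The constant term at $s=0$ of $\int_1^\infty c_0(v)v^{p/2-2-s}dv$ is $-E_f(1)$. Thus the regularized integral exists, and
\[
\Phi(f)=\lim_{T\to\infty}\big(\Phi_T(f)-E_f(T)\big),
\]
both locally uniformly on $D\setminus H(f)$ and in $L^1_{\mathrm{loc}}(D)$. Write $I_X=I_X(\infty)$. For later use we record that, for some $c>0$ and uniformly in $z\in D$,
\begin{equation}\label{eq mean bound}
\int_{B(z)}\Big|\Phi(f)-\sum_{X\neq0,\ Q(X)=0}I_X\Big|\ll\sum_{X\in L'}e^{-c\|X\|_z^2}.
\end{equation}

We now apply \eqref{eq theta equation} and Green's formula. By modularity only the upper edge of $\mathcal F_T$ contributes, so
\begin{align*}
(\Delta+\lambda)\Phi_T(f)+4\Phi_T(\Delta_kf)&=4T^k\int_0^1\big(\langle f,\partial_v\Theta_L\rangle-\langle\partial_vf,\Theta_L\rangle\big)\big|_{v=T}\,du\\
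&=\sum_{X\in L'}B_X(T)+o(1),
\end{align*}
where the error comes from $R$ and
\[
B_X(T)=4T^{p/2}e^{-4\pi a_XT}\Big(\Big(\frac q{2T}-4\pi b_X\Big)c_X(T)-c_X'(T)\Big).
\]
Let $n=Q(X)$. If $n<0$, then $c_X=c^+(X)$ and $b_X=a_X+|n|$, and Lemma \ref{lem tube} gives
\[
B_X(T)\to-4\pi|4n|^{1-p/2}c^+(X)\delta_X.
\]
If $n>0$, then
\[
B_X(T)=-4c^-(X)T^{q/2}e^{-4\pi b_XT}+O\big(T^{q/2-1}e^{-2\pi b_XT}\big)\to-4(4n)^{-q/2}c^-(X)\delta_X .
\]
The estimate in Lemma \ref{lem tube} allows us to sum these limits over $X$. The sum over the isotropic $X\neq0$ tends to $0$ locally uniformly. Finally, $B_0(T)=2qT^{p/2-1}c_0-4T^{p/2}c_0'$ has derivative $T^{p/2-2}(\lambda c_0+4\Delta_kc_0)$. Hence
\[
B_0=\lambda E_f+4E_{\Delta_kf}+\gamma(f),
\]
where $\gamma(f)$ is the coefficient of $T^0(\log T)^0$ in $B_0$. Up to logarithms, only the powers $T^{p/2-1}$ and $T^{q/2}$ occur in $B_0$, so $\gamma(f)$ has the stated values. Letting $T\to\infty$ proves the proposition.
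\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
The invariance is inherited from $\Theta_L$, and the differential equation is Proposition \ref{prop admissible}. By elliptic regularity, $\Phi(f)$ is real analytic on $D\setminus H(f)$.

For $Q(X)\neq0$ the function $c_X(v)e(Q(X)\tau)$ is harmonic. Differentiating in $T$ and using \eqref{eq theta equation} for the $X$-th term, we find $(\Delta+\lambda)I_X(T)=B_X(T)-B_X(1)$. The function $B_X(1)$ is real analytic on $D$. Hence $\Delta+\lambda$ maps $\Phi(f)-\sum_{z_0\in D_X}I_X$ to a distribution which is real analytic near $z_0$. By elliptic regularity this difference is itself real analytic near $z_0$. It remains to compute $I_X$ modulo real analytic functions.

For $Q(X)<0$, the integral $\int_1^\infty e^{-4\pi a_Xv}v^{p/2-2}dv$ differs from $S_X^+$ by an entire function of $a_X$. For $p\geq3$ this follows by extending the integral to $v=0$, and for $p\leq2$ one first integrates by parts, as in \cite[Lemma 6.1]{Bo}.

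Let $n=Q(X)>0$. Since $W_n(v)v^{p/2-2}\ll v^{q/2-1}(1+|\log v|)$ near $v=0$, we may replace $I_X$ by $c^-(X)J(a_X)$, where
\[
J(a)=\int_0^\infty W_n(v)e^{-4\pi av}v^{p/2-2}\,dv\qquad(a>n).
\]
Substituting $v\mapsto v/a$ and differentiating, we obtain
\[
\frac d{da}\big(a^{p/2-1}J(a)\big)=-a^{k-2}\int_0^\infty v^{q/2-1}e^{-4\pi(1-n/a)v}\,dv=-\frac{\Gamma(q/2)\,a^{k-2}}{(4\pi(1-n/a))^{q/2}} .
\]
As a function of $a=a_X$, the product $a^{p/2-1}S_X^-$ has the same derivative. So $J(a_X)-S_X^-$ is a multiple of $a_X^{1-p/2}$, which is real analytic because $a_X\geq n$.
\end{proof}

\section{The Fourier expansion of the lift}\label{sec Fourier}

Suppose that $L=(\Z\ell+\Z\ell')\oplus K$ with $Q(\ell)=Q(\ell')=0$ and $(\ell,\ell')=1$. Then $L'/L=K'/K$. Let $D_K$ be the Grassmannian of $K$, and let $\Phi_K$ be the lift \eqref{eq lift} for $K$. For $x\in K\otimes\R$ put $n(x)=\exp(x\wedge\ell)$. For $y>0$ let $t(y)$ multiply $\ell$ by $y$ and $\ell'$ by $1/y$, and fix $K$. Every point of $D$ is uniquely of the form
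\[
(x,y,w)=n(x)t(y)\big(\R(\ell+\ell')\oplus w\big),\qquad w\in D_K .
\]

\begin{proposition}\label{prop Fourier}
Let $f\in H_{k,L}$ and $z=(x,y,w)\notin H(f)$. If $K$ is indefinite, assume that $w$ lies on none of the cycles attached to $f$ in $D_K$. For $y$ sufficiently large,
\begin{align*}
\Phi(f,z)=y\,\Phi_K(f,w)+2y\,\CT_{s=0}&\sum_{X\in K'}\sum_{j\geq1}e(j(X,x))\\
&\times\int_0^\infty\big(c^+(X)+c^-(X)W_{Q(X)}(v)\big)e^{-\pi j^2y^2/v-4\pi a_X(w)v}\,v^{(p-5)/2-s}\,dv .
\end{align*}
The part with $X\neq0$ converges absolutely at $s=0$. If $f$ is a holomorphic modular form, the formula holds for all $y>0$.
\end{proposition}

\begin{proof}
We check that the unfolding in \cite[Theorem 7.1]{Bo} applies. Let $\Theta_K(\tau,w;x)$ be obtained from $\Theta_K(\tau,w)$ by multiplying the $X$-th term by $e(-(X,x))$. By \cite[Theorem 5.2]{Bo},
\[
\Theta_L(\tau,z)=y\,\Theta_K(\tau,w)+y\sum_{M}\Big[\sum_{j\neq0}e^{-\pi j^2y^2/v}\Theta_K(\tau,w;jx)\Big]\Big|_{k,\rho_L}M,
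\]
where $M$ runs over $\Mp_2(\Z)$ modulo the stabilizer of $\infty$.

The terms with $M\neq1$ unfold to the part of the strip $|u|\leq1/2$ below the fundamental domain. There $f\ll e^{c/v}$ for some $c>0$, and any $c>0$ will do for a holomorphic modular form. If $\pi y^2>c$, this part converges absolutely for all $s$, so the regularizing factor does not affect its value at $s=0$.

In the term $M=1$ and the region $v\geq1$ we first integrate over $u$. The sum over $j$ is $O(\sqrt v)$. Hence the terms with $X\neq0$ coming from $P+C$ are bounded by \eqref{eq integrands}, evaluated at $w$. If $K$ is indefinite, they decay exponentially. If $K$ is definite, then either $p=1$ and $Q(X)<0$, or $q=1$ and $Q(X)>0$, so there are finitely many such terms and they are $O(v^{-3/2})$. The same bounds show that $\Phi_K(f,w)$ exists. The terms coming from $R$ decay rapidly, and the term $X=0$ converges for large $\Re(s)$. Since the coefficients of $f$ are even, we may combine $j$ with $-j$, which gives the formula.
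\end{proof}

Put $\mathcal K(\rho)=4\rho^{(3-p)/2}K_{(p-3)/2}(2\pi\rho)$, where $K_\nu$ is the $K$-Bessel function.

\begin{corollary}\label{cor Fourier}
\begin{enumerate}
\item Let $f$ be a holomorphic modular form and $X\in K'\setminus\{0\}$. The coefficient of $e((X,x))$ in $\Phi(f)$ vanishes if $Q(X)<0$. Otherwise it equals
\[
y^{p-2}\mathcal K\big(2y\sqrt{a_X(w)}\big)\sum_{j\geq1,\ X/j\in K'}j^{p-3}c^+(X/j).
\]
\item If $L$ splits two hyperbolic planes, then $\Phi$ is injective on $H_{k,L}$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first part follows from $\int_0^\infty v^{\nu-1}e^{-\alpha/v-\beta v}dv=2(\alpha/\beta)^{\nu/2}K_\nu(2\sqrt{\alpha\beta})$. For the second part, let $X\in K'$ be primitive. Only $j=1$ contributes to the coefficient of $e((X,x))$. This coefficient is $2y$ times a Laplace transform in the variable $1/v$, evaluated at $\pi y^2$. If it vanishes for all large $y$, then $c^+(X)=c^-(X)=0$. Since $K$ splits a hyperbolic plane, every index $(n,h)$ is represented by a primitive vector of $K'$.
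\end{proof}

\section{The converse theorem}\label{sec converse}

Throughout this section $L$ satisfies the hypotheses of one of the two parts of Theorem \ref{thm converse}. In particular $k\neq1$ and $q\geq3$, and $\max(p,q)\geq4$ if $p\geq3$.

\subsection{Growth at the boundary}
Let $\omega$ be an even function on $L'/L$. We say that an admissible function is \emph{of type $\omega$} if, for every $\epsilon>0$,
\[
C(v)=C_\omega(v)+O\big(v^{\min(0,1-k)+\epsilon}\big),\qquad C_\omega(v)=\frac{(2\pi)^{\kappa/2}}{\Gamma(\kappa/2)}\,v^{\max(0,1-k)}\sum_{Q(h)\in\Z}\omega(h)\e_h .
\]
Every $f\in H_{k,L}$ is of some type, and square integrable holomorphic modular forms are of type $0$.

\begin{lemma}\label{lem growth}
If $f$ is admissible of type $\omega$, then $\Phi(f)$ satisfies \textup{(G2)} with this $\omega$.
\end{lemma}

\begin{proof}
Let $X\neq0$ be isotropic. The contribution of $C_\omega$ to $I_X$ is
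\[
\omega(X)\frac{(2\pi)^{\kappa/2}}{\Gamma(\kappa/2)}\int_1^\infty v^{\kappa/2-1}e^{-2\pi\|X\|^2v}\,dv .
\]
This equals $\omega(X)\|X\|^{-\kappa}+O(1)$ if $\|X\|\leq1$, and it is $O(e^{-\|X\|^2})$ otherwise. The rest of $I_X$ is $O(\|X\|^{-\sigma}e^{-\|X\|^2})$ for any $\sigma>\sigma_0=\max(1,\min(p-2,q))$. In view of \eqref{eq mean bound}, it suffices to show that for $c>0$ and $\sigma$ close to $\sigma_0$ the function
\[
\Xi(z)=1+\sum_{X\in L'\setminus\{0\}}\|X\|_z^{-\sigma}e^{-c\|X\|_z^2}
\]
lies in $L^\theta(\Gamma_L\backslash D)$, where $\theta=1$ for $p\leq2$ and $\theta=2$ for $p\geq3$.

Let $r\leq\min(p,q)$ be the Witt index of $L\otimes\Q$. If $r=0$, the quotient is compact. Otherwise it is covered by finitely many Siegel sets \cite{Bl}. On each of them there are coordinates $t_1\gg\dots\gg t_r\gg1$, the remaining coordinates are bounded, and the volume form is comparable to $\prod_it_i^{2i-m}dt_i/t_i$. In a suitable rational basis of $V$,
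\[
\|X\|_z^2\gg\sum_{i\leq r}(X_i/t_i)^2+\sum_{i>r}X_i^2 .
\]
Every non-zero $X\in L'$ thus satisfies $\|X\|_z\gg(1+|X_1|)/t_1$. Since $\sigma>1$, summation over one coordinate at a time gives $\Xi\ll t_1^\sigma t_2\cdots t_r$. So it is enough to verify that
\[
\theta(\sigma_0+J-1)<J(m-1-J)\qquad\text{for }1\leq J\leq\min(p,q).
\]
If $p\leq2$, this holds because $\sigma_0=1$ and $m-1-J\geq q-1\geq2$. If $p\geq3$, then $\sigma_0=\min(p-2,q)$, and by concavity we only need to check the endpoints. For $J=1$ the inequality reads $2\sigma_0<(p-2)+q$, which holds since $k\neq1$. For $J=\min(p,q)$ put $J'=\max(p,q)$. The inequality reads $2\sigma_0<J(J'-3)+2$, and it follows from $\sigma_0\leq J'-2$, $J\geq3$ and $J'\geq4$.
\end{proof}

\begin{lemma}\label{lem existence}
For any $P$ and $\omega$ there is an admissible $f$ of type $\omega$ with principal part $P$ such that $\Delta_kf$ is a square integrable holomorphic modular form. In particular, $f\in H_{k,L}$ if $k<0$.
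\end{lemma}

\begin{proof}
Let $\chi(v)$ be smooth, equal to $0$ for $v\leq3/2$ and to $1$ for $v\geq2$. Let $f_0$ be the function of weight $k$ which equals $\chi\cdot(P+C_\omega)$ on the fundamental domain. Then $\Delta_kf_0$ has compact support modulo $\Mp_2(\Z)$.

The operator $\Delta_k$ is essentially self-adjoint on square integrable functions of weight $k$, its kernel consists of the holomorphic ones, and its essential spectrum lies in $[(k-1)^2/4,\infty)$, see \cite{Ro}. Since $k\neq1$, we can write $\Delta_kf_0=g_0+\Delta_kf_1$ with $g_0$ and $f_1$ square integrable and $g_0$ holomorphic. Put $f=f_0-f_1$, so that $\Delta_kf=g_0$.

The function $f_1$ is smooth, and $\Delta_k^2f_1=0$ for $v>2$. Interior elliptic estimates on hyperbolic unit balls give $v^{i+j}\partial_u^i\partial_v^jf_1=O(v^A)$ with $A$ independent of $i$ and $j$. Integrating by parts in $u$, we see that $f_1$ minus its constant term decays rapidly with all derivatives. The constant term is square integrable and is killed by $\Delta_k^2$ for $v>2$. There it is therefore a combination of $v^\alpha$ and $v^\alpha\log v$ with $\alpha=\min(0,1-k)$. Thus $f$ is admissible of type $\omega$.
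\end{proof}

\subsection{A Bochner formula}
We call a smooth function on $\Gamma_L\backslash D$ \emph{$L^2$-smooth} if it lies in $L^2(\Gamma_L\backslash G)$ together with all its left invariant derivatives. The following computation is an instance of Matsushima's method \cite{Ma}.

\begin{proposition}\label{prop Bochner}
Let $p\geq3$, and let $\varphi$ be $L^2$-smooth with $(\Delta+\lambda)\varphi=0$. If $p<q$, then $\varphi=0$. In all cases,
\begin{equation}\label{eq system}
Y_{\alpha\mu}Y_{\beta\nu}\varphi=Y_{\alpha\nu}Y_{\beta\mu}\varphi,\qquad\sum_\alpha Y_{\alpha\mu}Y_{\alpha\nu}\varphi=-(p-2)\delta_{\mu\nu}\varphi .
\end{equation}
\end{proposition}

\begin{proof}
Let $Y_1,\dots,Y_4$ lie in the span of the $Y_{\alpha\mu}$. Their commutators annihilate $\varphi$, so $Y_1Y_2\varphi=Y_2Y_1\varphi$. Two integrations by parts give
\[
(Y_1Y_2\varphi,Y_3Y_4\varphi)=(Y_3Y_2\varphi,Y_1Y_4\varphi)-(Y_2\varphi,[[Y_1,Y_3],Y_4]\varphi).
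\]
Identify $Y_{\alpha\mu}$ with the corresponding elementary $p\times q$ matrix. Then
\[
[[Y_1,Y_3],Y_4]=Y_1Y_3^tY_4-Y_3Y_1^tY_4-Y_4Y_1^tY_3+Y_4Y_3^tY_1,
\]
which yields
\[
\sum_{\alpha,\mu}[[Y_{\alpha\mu},Y_{\beta\nu}],Y_{\alpha\mu}]=-(m-2)Y_{\beta\nu},\qquad\sum_{\alpha,\mu}[[Y_{\alpha\mu},Y_{\beta\mu}],Y_{\alpha\nu}]=-q(p-1)Y_{\beta\nu}.
\]
With $T_{\mu\nu}=\sum_\alpha Y_{\alpha\mu}Y_{\alpha\nu}\varphi$ we obtain
\begin{align*}
\sum\|Y_{\alpha\mu}Y_{\beta\nu}\varphi\|^2&=\|\Delta\varphi\|^2+(m-2)\|\nabla\varphi\|^2,\\
\sum(Y_{\alpha\mu}Y_{\beta\nu}\varphi,Y_{\alpha\nu}Y_{\beta\mu}\varphi)&=\sum\|T_{\mu\nu}\|^2+q(p-1)\|\nabla\varphi\|^2 .
\end{align*}
We subtract these identities and split off the trace $\Delta\varphi$ of $(T_{\mu\nu})$. The result is
\begin{multline*}
\frac12\sum\|Y_{\alpha\mu}Y_{\beta\nu}\varphi-Y_{\alpha\nu}Y_{\beta\mu}\varphi\|^2+\sum\Big\|T_{\mu\nu}-\frac{\delta_{\mu\nu}}q\Delta\varphi\Big\|^2\\
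=\frac{q-1}q\Big(\|\Delta\varphi\|^2-q(p-2)\|\nabla\varphi\|^2\Big).
\end{multline*}
Since $\|\Delta\varphi\|^2=\lambda^2\|\varphi\|^2$ and $\|\nabla\varphi\|^2=\lambda\|\varphi\|^2$, the right-hand side vanishes. This proves \eqref{eq system}. The same identity with the roles of $p$ and $q$ exchanged gives
\[
0\leq\lambda\big(\lambda-p(q-2)\big)\|\varphi\|^2=2\lambda(p-q)\|\varphi\|^2 .
\]
As $\lambda>0$, this forces $\varphi=0$ if $p<q$.
\end{proof}

\subsection{The smooth eigenfunctions}
Equations of the type \eqref{eq system} are known for theta integrals in string theory \cite{BCP}, and expansions similar to \eqref{eq expansion} below occur for vector valued theta lifts in \cite{MS}. The next proposition is in the spirit of Li's work on singular automorphic forms \cite{Li}. As in the proof of the Saito--Kurokawa correspondence, we recover the input from the first Fourier--Jacobi coefficient.

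\begin{proposition}\label{prop smooth}
Suppose that $L$ splits three hyperbolic planes. If $\varphi$ is $L^2$-smooth with $(\Delta+\lambda)\varphi=0$, then $\varphi=\Phi(g)$ for a holomorphic modular form $g$ of weight $k$ for $\rho_L$.
\end{proposition}

\begin{proof}
We use the notation of Section \ref{sec Fourier} and write $K=(\Z\ell_2+\Z\ell_2')\oplus K_0$, where the first summand is a hyperbolic plane and $K_0$ splits another one. By elliptic estimates, $|\varphi(z)|^2\ll\int_{B(z)}|\varphi|^2$. The number of $\gamma\in\Gamma_L$ with $\gamma B(z)\cap B(z)\neq\emptyset$ grows at most exponentially in the distance of $z$ from the base point. For fixed $w$ we therefore have $\varphi(x,y,w)\ll y^c+y^{-c}$ for some $c$.

\emph{Step 1: The Fourier coefficients.}
Take $\eps_0=(\ell+\ell')/\sqrt2$ and $\eps_0'=(\ell-\ell')/\sqrt2$, and the other basis vectors in $K\otimes\R$. For $X\in K'\setminus\{0\}$ the Fourier term $\psi(y,w)e((X,x))$ of $\varphi$ again satisfies \eqref{eq system}. We denote it by $\psi$ as well, and evaluate on the group of elements $t(y)g_1$, with $g_1$ in the identity component of $\SO(K\otimes\R)$.

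Let $\alpha,\beta,\mu\geq1$. The fields $Y_{00}=y\partial_y$ and $Y_{\alpha\mu}$ are tangent to this group. Modulo the isotropy algebra of the base point, $Y_{\alpha0}\equiv-\sqrt2\,\eps_\alpha\wedge\ell$ and $Y_{0\mu}\equiv\sqrt2\,\eps'_\mu\wedge\ell$. On the group we thus have
\[
Y_{\alpha0}\psi=-2\sqrt2\pi i\,yx_\alpha\psi,\qquad Y_{0\mu}\psi=2\sqrt2\pi i\,yx'_\mu\psi .
\]
The system \eqref{eq system} contains the equations $Y_{\alpha\mu}Y_{\beta0}\psi=Y_{\beta\mu}Y_{\alpha0}\psi$ and $Y_{00}Y_{0\mu}\psi+\sum_{\beta\geq1}Y_{\beta\mu}Y_{\beta0}\psi=0$. By \eqref{eq coordinates} they become
\[
x_\beta Y_{\alpha\mu}\psi=x_\alpha Y_{\beta\mu}\psi,\qquad\sum_{\beta\geq1}x_\beta Y_{\beta\mu}\psi=x'_\mu(y\partial_y-p+2)\psi .
\]
Multiply the first equation by $x_\beta$ and sum over $\beta$. With $a=a_X(w)$ this gives
\begin{equation}\label{eq first order}
2a\,d_w\psi=(y\partial_y-p+2)\psi\cdot d_wa .
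\end{equation}
Next, $\sum_{\alpha\geq0}Y_{\alpha0}^2$ is the Laplacian of the totally geodesic hyperbolic space $\{(x,y,w):x\in w,\ y>0\}$, which has metric $(dy^2+Q(dx))/y^2$. So the second equation in \eqref{eq system} with $\mu=\nu=0$ reads
\[
\big(y^2\partial_y^2-(p-2)y\partial_y-16\pi^2ay^2+p-2\big)\psi=0 .
\]
Where $a>0$, the solutions of polynomial growth are the functions $A(w)y^{p-2}\mathcal K(2y\sqrt a)$. Equation \eqref{eq first order} shows that $dA=0$. The set $\{a>0\}$ is connected, since its complement in $D_K$ is empty or has codimension $p-1\geq2$. Hence $A$ is a constant $A(X)$. If $Q(X)<0$, then $a$ has zeros, and $A(X)=0$ because $\mathcal K$ is unbounded at $0$. Therefore
\begin{equation}\label{eq expansion}
\varphi=\varphi_0(y,w)+\sum_{\substack{X\in K'\setminus\{0\}\\Q(X)\geq0}}A(X)\,y^{p-2}\mathcal K\big(2y\sqrt{a_X(w)}\big)e((X,x)).
\end{equation}
Taking $y=1/\|X\|_w$, we see that $A(X)$ grows at most polynomially.

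The coefficients $A(X)$ are invariant under $\Gamma_K$. Since $K$ splits two hyperbolic planes, Eichler's criterion \cite[Proposition 3.3]{GHS} applies: two primitive vectors of $K'$ with the same norm and the same class in $K'/K$ are equivalent under $\Gamma_K$. For primitive $X$ we can thus write $A(X)=c(Q(X),X+K)$. The series
\[
g=\sum_hg_h\e_h,\qquad g_h(\tau)=\sum_{n\in\Z+Q(h),\ n\geq0}c(n,h)e(n\tau),
\]
is holomorphic on $\H$ and transforms correctly under $T$.

\emph{Step 2: The function $g$ is modular.}
Let $\varphi^{[M]}(z)=\int_0^1\varphi(n(t\ell_2)z)e(-Mt)\,dt$. For $M\geq1$ this is the part of \eqref{eq expansion} with $(X,\ell_2)=M$. Let $\sigma\in\Gamma_L$ fix $K_0$ and map $(\ell,\ell_2,\ell',\ell_2')$ to $(\ell_2,-\ell,\ell_2',-\ell')$. It commutes with $\ell_2\wedge\ell$, so each $\varphi^{[M]}$ is $\sigma$-invariant. For $\xi\in K_0\otimes\R$ it conjugates $n(\xi)$ to $n_2(\xi)=\exp(\xi\wedge\ell_2)$. Fix a point $w_0$ in the Grassmannian of $K_0$, and put $w(y)=\R(y\ell_2+\ell_2'/y)\oplus w_0$. The invariance under $\sigma$ gives
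\begin{equation}\label{eq sigma}
\varphi^{[1]}\big(\xi,y_1,w(y_2)\big)=\varphi^{[1]}\big(0,y_2,n_2(\xi)w(y_1)\big).
\end{equation}
We fix $v=y_1/y_2$ and let $t=y_1y_2$ tend to $\infty$.

The vectors occurring in $\varphi^{[1]}$ are $X=\ell_2'+(n-Q(\eta))\ell_2+\eta$ with $\eta\in K_0'$ and $n=Q(X)\geq0$. They are primitive. With $\|\eta\|=\|\eta\|_{w_0}$, the argument $\rho$ of $\mathcal K$ on the left of \eqref{eq sigma} satisfies
\[
\rho^2=t^2+2tv\big(n+\|\eta\|^2\big)+v^2(n-Q(\eta))^2 .
\]
Hence $\rho-t\to v(n+\|\eta\|^2)$ and $\mathcal K(\rho)/\mathcal K(t)\to e^{-2\pi v(n+\|\eta\|^2)}$. The convergence is dominated, because $e^{2\pi\rho}\mathcal K(\rho)$ decreases and $\rho-t\geq\sqrt{1+2v(n+\|\eta\|^2)}-1$ for $t\geq1$. On the right of \eqref{eq sigma} the same computation applies with $1/v$ and $\eta-\xi$ in place of $v$ and $\eta$. Dividing by $t^{p/2-1}\mathcal K(t)$, we find in the limit
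\[
v^{p/2-1}\sum_{\eta\in K_0'}g_\eta(iv)e^{-2\pi v\|\eta\|^2}e((\eta,\xi))=v^{1-p/2}\sum_{\eta\in K_0'}g_\eta(i/v)e^{-2\pi\|\eta-\xi\|^2/v}.
\]
We compare Fourier coefficients in $\xi$. Since $K_0$ has rank $m-4$, Poisson summation yields
\[
g_h(iv)=\frac{v^{-k}}{\sqrt{|L'/L|}}\sum_{h'}e(-(h,h'))g_{h'}(i/v).
\]
This is the transformation law under $S$ on the imaginary axis, and it extends to $\H$ by analytic continuation.

\emph{Step 3: We have $\varphi=\Phi(g)$.}
By Corollary \ref{cor Fourier}, the function $\tilde\varphi=\varphi-\Phi(g)$ has an expansion of the shape \eqref{eq expansion} in which no primitive vector occurs. Suppose that some $X\neq0$ occurs, and let $M\geq2$ be the least divisibility in $K'$ of such a vector. By Eichler's criterion we may assume that $(X,\ell_2)=M$, so $\tilde\varphi^{[M]}\neq0$. The divisibility of any vector occurring in $\tilde\varphi^{[M]}$ divides $M$, and therefore equals $M$. It follows that $\tilde\varphi^{[M]}$ is invariant under $n(\xi/M)$ for all $\xi\in K_0$. Being $\sigma$-invariant, it is also invariant under $n_2(\eta/M)$ for all $\eta\in K_0$. The commutator of these two elements is $n((\xi,\eta)\ell_2/M^2)$, which multiplies $\tilde\varphi^{[M]}$ by $e((\xi,\eta)/M)$. We can choose $(\xi,\eta)=1$, and this is a contradiction.

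Thus $\tilde\varphi$ is invariant under all $n(x)$. The Lie algebra of its stabilizer in $G$ is non-zero and is normalized by $\Gamma_L$. By the Borel density theorem it is an ideal of the simple Lie algebra $\mathfrak{so}(V)$. So $\tilde\varphi$ is constant. Since $(\Delta+\lambda)\tilde\varphi=0$ and $\lambda\neq0$, it vanishes.
\end{proof}

\subsection{Proof of Theorem \ref{thm converse}}
Theorem \ref{thm main} and Lemma \ref{lem growth} show that $\Phi(H_{k,L})\subset\mathcal G_L$. For $p=2$ the constants also lie in $\mathcal G_L$.

Conversely, let $F\in\mathcal G_L$, with $P$ and $\omega$ as in (G1) and (G2). Take $f$ from Lemma \ref{lem existence}, and put $g_0=\Delta_kf$ and $\varphi=F-\Phi(f)$. Then $\varphi\in\mathcal L$ by Lemma \ref{lem growth}. By Proposition \ref{prop admissible},
\[
(\Delta+\lambda)\varphi=4\Phi(g_0)+c,
\]
where the constant $c$ vanishes unless $p=2$. If $p=2$, then $g_0=0$ and $\lambda=0$. If $p\neq2$, then $(\Delta+\lambda)\Phi(g_0)=0$. In both cases $(\Delta+\lambda)^2\varphi=0$. Hence $\varphi$ is smooth, and each of its left invariant derivatives is $O(\int_{B(z)}|\varphi|)$, uniformly in $z$.

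Suppose that $p\leq2$. Then $k<0$, $g_0=0$ and $f\in H_{k,L}$. The quotient $\Gamma_L\backslash D$ is complete, so there are compactly supported cutoff functions $\chi_R\nearrow1$ with $|\nabla\chi_R|\leq1/R$. We have $\int\chi_R\Delta\psi\to0$ whenever $\nabla\psi$ is integrable. For $p=2$, the choice $\psi=\varphi$ gives $c=0$. So $\Delta\varphi=-\lambda\varphi$ with $\lambda\leq0$, and we may assume that $\varphi$ is real. The function $\psi=\sqrt{1+\varphi^2}$ has integrable gradient and satisfies $\Delta\psi\geq|\nabla\varphi|^2\psi^{-3}$. Therefore $\varphi$ is constant, and it is zero if $p=1$.

Suppose that $p\geq3$. Then $\varphi$ is $L^2$-smooth, and
\[
\|(\Delta+\lambda)\varphi\|^2=\big(\varphi,(\Delta+\lambda)^2\varphi\big)=0 .
\]
So $(\Delta+\lambda)\varphi=0$ and $\Phi(g_0)=0$. If $p<q$, then $f\in H_{k,L}$, and $\varphi=0$ by Proposition \ref{prop Bochner}. This proves (1).

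In the situation of (2), the lift is injective by Corollary \ref{cor Fourier}. In particular $g_0=0$, so again $f\in H_{k,L}$. Proposition \ref{prop smooth} gives $\varphi=\Phi(g)$, and thus $F=\Phi(f+g)$.\qed

\section{Applications: Modular integrals and Borcherds products}\label{sec applications}

\subsection{Modular integrals}
As in \cite[Section 6.1]{Sch}, we continue the lift across its singular hypersurfaces and keep track of the correction terms.

\begin{proof}[Proof of Theorem \ref{thm integral}]
Let $n=Q(X)>0$. Then $a_X=n(1+t_X^2)$. The substitution $t=1/(1+x^2)$ shows that $S_X^-$ differs from $-n^{-1/2}|\varpi(t_X)|$ by a real analytic function. Write $\varpi_X=4c^-(X)n^{-1/2}\varpi(t_X)$, so that $\varpi_{-X}=-\varpi_X$, and define
\[
F(z)=\Phi(f,z)+\sum_{\substack{X\in L',\ Q(X)>0\\t_X(z_0)<0<t_X(z)}}\varpi_X(z).
\]
The sum is locally finite, since a compact set meets only finitely many of the hypersurfaces in $H(f)$. For the same reason $\Sigma_\gamma$ is finite.

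Suppose that $t_X(z_0)<0$. By Theorem \ref{thm main}, the vectors $\pm X$ contribute the singularity $\frac12\varpi_X$ to $\Phi(f)$ where $t_X<0$, and $-\frac12\varpi_X$ where $t_X>0$. In $F$ this is replaced by $\frac12\varpi_X$ on both sides. So $F$ is real analytic across all hypersurfaces, away from the singular points, and it agrees with $\Phi(f)$ near $z_0$.

Since $t_{\gamma X}(\gamma z)=t_X(z)$, the value $F(\gamma z)$ is given by the same formula with $z_0$ replaced by $\gamma^{-1}z_0$. Hence
\[
F(\gamma z)-F(z)=\sum_{\substack{X\in\Sigma_\gamma\\t_X(z)>0}}\varpi_X(z)-\sum_{\substack{-X\in\Sigma_\gamma\\t_X(z)>0}}\varpi_X(z)=\sum_{X\in\Sigma_\gamma}\varpi_X(z).\qedhere
\]
\end{proof}

\subsection{Borcherds products}
The Gamma factors come from a closed formula for the special function $\mathcal F$ of \cite[Section 4]{Sch}, which is given by
\[
\mathcal F(\xi+i\eta)=4\eta\sum_{j\geq1}\cos(2\pi j\xi)\int_0^1K_0\big(2\pi j\eta\sqrt{1-t^2}\big)\,dt .
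\]

\begin{lemma}\label{lem Gamma}
For $\zeta=\xi+i\eta\in\H$ with $0<\xi<1$, the difference $\mathcal F(\zeta)-\Im\log\big(\Gamma(1-\zeta)/\Gamma(\zeta)\big)$ depends only on $\eta$.
\end{lemma}

\begin{proof}
Gauss' limit formula for the Gamma function gives, uniformly in $\xi$,
\[
\Im\log\frac{\Gamma(1-\zeta)}{\Gamma(\zeta)}=\lim_{J\to\infty}\Big(\sum_{l=-J-1}^J\arctan\frac\eta{|\xi+l|}-2\eta\log J\Big).
\]
We have $\arctan(\eta/|\xi|)=\eta\int_0^1(\xi^2+\eta^2(1-t^2))^{-1/2}dt$. For $j\neq0$ the $j$-th Fourier coefficient of the limit is therefore
\[
\int_\R\arctan\Big(\frac\eta{|\xi|}\Big)\cos(2\pi j\xi)\,d\xi=2\eta\int_0^1K_0\big(2\pi|j|\eta\sqrt{1-t^2}\big)\,dt,
\]
which is also that of $\mathcal F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm product}]
The substitution $\tau\mapsto-\bar\tau$ conjugates both $f$ and $\Theta_L$, so $\Phi(f)$ is real. By Theorem \ref{thm main} and analytic continuation, $F+2c^+(0,0)\log\Im Z$ is harmonic outside a discrete set. At a point $Z_0$ of this set the vectors $X$ come in pairs $\pm X$, so the singularity is an integral multiple of $-4\log|Z-Z_0|$. Since $\H$ is simply connected, this function equals $-4\log|\Psi|$ for a meromorphic $\Psi$. By Theorem \ref{thm integral}, the two sides of the claimed transformation law have the same absolute value. Their quotient is thus a constant of modulus $1$.

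Now let $K=(\Z,Nx^2)$, so that $Z=x+iy/\sqrt N$. Let $r\geq1$ and $n=r^2/4N$. We insert $W_n(v)=2\sqrt v\int_0^1e^{4\pi nvt^2}dt$ into Proposition \ref{prop Fourier} and evaluate the integrals over $v$ as in Corollary \ref{cor Fourier}. The two vectors $X=\pm r/2N$ contribute
\[
-4c^+(n,r)\log|1-e(rZ)|+2n^{-1/2}c^-(n,r)\mathcal F(rZ).
\]
For large $\Im Z$, the set $H(f)$ consists of the lines $r\Re Z\in\Z$ with $c^-(r^2/4N,r)\neq0$. Hence $F=\Phi(f)$ in a region $0<\Re Z<\epsilon$, $\Im Z\gg0$, which contains $z_0$. Let $\Pi(Z)$ be the product over $r$ in the theorem. By Lemma \ref{lem Gamma}, the harmonic function $\log|\Psi/\Pi|$ depends only on $\Im Z$ in this region. It is therefore affine in $\Im Z$, which means that $\Psi/\Pi=Ce(\varrho Z)$ with $\varrho\in\R$. By analytic continuation this holds for all $Z$ with $\Im Z\gg0$.
\end{proof}

\end{document}
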